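\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title[The Hirzebruch form without Kempf--Ness]{The Hirzebruch quadratic form and flat logarithmic connections, without Kempf--Ness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Borbon and Panov proved that the Hirzebruch quadratic form of a complex hyperplane arrangement is non-positive on stable weights, and that it vanishes exactly when the weighted arrangement carries a Dunkl connection. We give a short, self-contained proof of the whole theorem. The deep input in their proof is the existence of a balanced metric. We obtain that metric by taking two traces in a system of linear inequalities. No invariant theory, convex functional, properness estimate or matroid polytope is needed.
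\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $V=\C^r$ with $r=d+1\ge2$. Let $H_i=\ker\ell_i$, $i\in[n]=\{1,\dots,n\}$, be a non-empty family of distinct hyperplanes in $V$, with real weights $a_i>0$. The weighted arrangement is \emph{stable} if
\[
\sum_{H_i\supset L}a_i<\frac{\codim L}{r}\sum_{i=1}^n a_i
\]
for every intersection $L$ of some of the $H_i$ with $0\ne L\ne V$.

Let $\mL^2$ be the set of subspaces $H_i\cap H_j$ with $i\neq j$. Let $\mG^2\subset\mL^2$ consist of those that lie in at least three of the hyperplanes, and let $B_i+1$ be the number of members of $\mG^2$ contained in $H_i$. The \emph{Hirzebruch quadratic form} is
\[
Q(a)=\sum_{L\in\mG^2}a_L^2-\frac12\sum_{i=1}^n B_ia_i^2-\frac1{2r}\Big(\sum_{i=1}^n a_i\Big)^2,
\qquad a_L=\frac12\sum_{H_i\supset L}a_i .
\]

A \emph{metric} is a positive definite Hermitian form on $V$. Given a metric, let $u_i$ be a unit normal to $H_i$, and let $P_i$ be the orthogonal projection onto $\C u_i$. Put
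\[
A_i=a_iP_i,\qquad S=\sum_{i=1}^n A_i,\qquad
\Omega=\sum_{i=1}^n A_i\frac{d\ell_i}{\ell_i},\qquad \nabla=d-\Omega .
\]
The metric is \emph{balanced} if $S$ is a scalar. If $\nabla$ is flat, it is called a Dunkl connection \cite{CHL}.

\begin{theoremA}[de Borbon--Panov \cite{BP}]
If the weighted arrangement is stable, then $Q(a)\le0$. Equality holds if and only if there is a metric for which $\nabla$ is flat. Such a metric is unique up to scale.
\end{theoremA}

\subsection{Previous proofs}
The inequality was first proved with parabolic bundles, by Panov \cite{Pan} for $d=2$ and by de Borbon and Panov \cite{BPMY} for all $d$. The simplest previous proof of the full theorem that I know is the one in \cite{BP}. It chooses a balanced metric and applies the frame-potential inequality. The balanced metric comes from the numerical criterion for GIT stability of point configurations, the Kempf--Ness theorem and, for irrational weights, the work of Kapovich, Leeb and Millson \cite{KLM}. This step is the main difficulty. Indeed, for $d=1$ Theorem~A says exactly that a balanced metric exists and is unique up to scale.

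Balanced metrics are also known as radial isotropic position (Barthe \cite{Bar}, Forster \cite{For}) and as Tyler's estimator \cite{Tyl}. Later treatments of cases of Theorem~A rely on them too.
\begin{itemize}
\item De Borbon, Panov and Veselov \cite{BPV} treat real arrangements. They quote Barthe's theorem, proved by minimizing a log-determinant function (see \cite{AKS}), and the description of the matroid polytope by inequalities.
\item De Borbon \cite[\S2.4]{dB} writes out the Kempf--Ness argument for real line arrangements with equal weights. He proves strict geodesic convexity of a functional, identifies its critical points, computes its slopes at infinity, and deduces that a sublevel set is compact.
\item Kroeker and Lund \cite{KL} recover the equal-weight inequality from isotropic position. They describe their proof as not essentially different from that of \cite{BP}.
\end{itemize}

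\subsection{What is new}
The new ingredient is the construction of the balanced metric in Proposition~\ref{prop:bal}. We solve directly the system
\[
t_i\,|\ell_i(x)|^2\le\sum_{j=1}^n a_jt_j\,|\ell_j(x)|^2\qquad(i\in[n],\ x\in V),
\]
which is \emph{linear} in the unknowns $t_i\ge0$. When $\sum a_i=r$, one trace shows that it has a non-zero solution, whether or not the weights are stable. A second trace shows that, for stable weights, the right-hand side is then a balanced metric. The argument treats all dimensions and all real weights at once. It involves no differentiation, and its only analytic input is the compactness of closed bounded subsets of $\R^n$. Uniqueness follows by comparing two solutions.

The equality case also needs less. The facts about irreducible arrangements that \cite{BP} imports from earlier papers are replaced by the one-line observation \eqref{eq:nosplit}. The single formula \eqref{eq:euler} gives both the local and the global commutation relations. Section~\ref{sec:proof} is therefore a complete proof of Theorem~A that quotes no result beyond basic linear algebra and calculus.

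\subsection{Credit}
The plan of balancing the metric and then expanding $\tr S^2$ over $\mL^2$ is that of \cite{BP}, as is the rank-two analysis in \S\ref{sec:end}. For real line arrangements with equal weights, the expansion is written as an exact identity in \cite[\S3.1]{dB}. Lemma~\ref{lem:flat} is Kohno's criterion \cite{Koh} (see also \cite{CHL}); its short proof is included.

With equal weights, the linear system above is used by Diakonikolas, Kane and Tzamos \cite[\S2]{DKT} to compute radial isotropic position, together with a trace argument for its positive solutions. They deduce that it is solvable \emph{from} the generalized Forster theorem. We go in the opposite direction, which to my knowledge is new. The individual devices are familiar. Adding a fixed positive form is the usual regularization of Tyler's estimator \cite{CWH}. Raising coefficients that are too small is the basic move of scaling algorithms \cite{DR}. The limiting and comparison arguments are modelled on Perron--Frobenius theory.

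\section{The proof}\label{sec:proof}

\subsection{Stability}
Since $d\Omega=0$, the curvature of $\nabla$ is $\Omega\wedge\Omega$. Multiplying $a$ by $c>0$ preserves stability and multiplies both $Q(a)$ and the curvature by $c^2$. So we may assume that
\[
\sum_{i=1}^n a_i=r .
\]
Then $\tr S=r$, and balanced means $S=\Id$.

For $J\subset[n]$ put $a(J)=\sum_{j\in J}a_j$ and $\rk J=\codim\bigcap_{j\in J}H_j$. Stability gives $a(J)<\rk J$ whenever $0<\rk J<r$. As $a([n])=r$, this forces $\rk\,[n]=r$. Since also $a(J)<r$ for $J\ne[n]$, we have
\begin{equation}\label{eq:stable}
a(J)<\rk J\qquad\text{for all }\ \emptyset\ne J\subsetneq[n].
\end{equation}
It follows that, for any metric, the normals $u_i$ span $V$ and
\begin{equation}\label{eq:nosplit}
\text{the $u_i$ cannot be split into two non-empty, mutually orthogonal families.}
\end{equation}
Indeed, such a splitting $[n]=J\sqcup K$ would give $r=a(J)+a(K)<\rk J+\rk K=r$.

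\subsection{The balanced metric}

\begin{proposition}\label{prop:bal}
There is a balanced metric, and it is unique up to scale.
\end{proposition}

\begin{proof}
We identify a Hermitian form with the function $h(x)=\langle x,x\rangle$, and we compare forms pointwise. For $t\in\R_{\ge0}^n$ put
\[
q_t=\sum_{i=1}^n a_it_i\,|\ell_i|^2 .
\]
If $h$ is a metric with orthonormal basis $(e_k)$, the norm of a linear form $\ell$ is given by
$\|\ell\|_h^2=\max_{h(x)=1}|\ell(x)|^2=\sum_k|\ell(e_k)|^2$. Hence
\begin{equation}\label{eq:trace}
t_i|\ell_i|^2\le h\iff t_i\|\ell_i\|_h^2\le1,
\qquad\text{and}\qquad
\sum_k q_t(e_k)=\sum_i a_it_i\|\ell_i\|_h^2 .
\end{equation}
Moreover $|\ell_i(u_i)|=\|\ell_i\|_h$ and $\langle P_ix,x\rangle=|\ell_i(x)|^2/\|\ell_i\|_h^2$. So
\begin{equation}\label{eq:bal}
h\text{ is balanced}\iff h=q_t\ \text{ for }\ t_i=\|\ell_i\|_h^{-2}.
\end{equation}

\smallskip\noindent
\emph{Step 1: there is a non-zero $t\in\R^n_{\ge0}$ with $t_i|\ell_i|^2\le q_t$ for all $i$.}
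Fix a metric $h_0$ and consider the closed set
\[
C=\{\,t\in\R_{\ge0}^n:\ t_i|\ell_i|^2\le h_0+q_t\ \text{ for all }i\,\},
\]
which contains $0$. Take any $t\in C$ and put $h=h_0+q_t$. In an $h$-orthonormal basis we have $q_t(e_k)<1$, so \eqref{eq:trace} gives
\[
\sum_i a_it_i\|\ell_i\|_h^2<r=\sum_i a_i .
\]
Thus $t_i<\|\ell_i\|_h^{-2}$ for some $i$. Raise this one coordinate to $\|\ell_i\|_h^{-2}$. The new point is still in $C$, because every left-hand side is still at most $h$, while the common right-hand side is now at least $h$.

So $\sum_i t_i$ has no maximum on $C$, and therefore $C$ is unbounded. Choose $t^{(m)}\in C$ with $s_m=\sum_i t_i^{(m)}\to\infty$. Along a subsequence, $t^{(m)}/s_m$ converges to some $t\ne0$. Dividing the inequalities that define $C$ by $s_m$ and passing to the limit gives $t_i|\ell_i|^2\le q_t$.

\smallskip\noindent
\emph{Step 2: for this $t$, the form $q_t$ is a balanced metric.}
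Let $J=\{j:t_j>0\}\neq\emptyset$. The space $V/\bigcap_{j\in J}H_j$ has dimension $\rk J$. The $\ell_j$ with $j\in J$ descend to it, and $q_t$ descends to a positive definite form $h$ on it. Applying \eqref{eq:trace} in this space gives
\[
\rk J=\sum_{j\in J}a_jt_j\|\ell_j\|_h^2\le a(J).
\]
By \eqref{eq:stable}, $J=[n]$. So $h=q_t$ is a metric on $V$, and both ends of the inequality equal $r$. Hence $t_j\|\ell_j\|_h^2=1$ for all $j$, and $h$ is balanced by \eqref{eq:bal}.

\smallskip\noindent
\emph{Step 3: uniqueness.}
Let $h=q_t$ and $h'=q_{t'}$ be balanced, with $t$ and $t'$ as in \eqref{eq:bal}. Rescaling $h'$ rescales $t'$ by the same factor. So we may assume that $t'_i\le t_i$ for all $i$ and that $J=\{i:t'_i=t_i\}$ is non-empty. Let $u_i$ be the unit normals for $h$. For $i\in J$,
\[
q_t(u_i)=1=t_i|\ell_i(u_i)|^2=t'_i|\ell_i(u_i)|^2\le q_{t'}(u_i).
\]
That is, $\sum_{j\notin J}a_j(t_j-t'_j)|\ell_j(u_i)|^2\le0$. So $u_i\in H_j=u_j^\perp$ whenever $i\in J$ and $j\notin J$. By \eqref{eq:nosplit}, $J=[n]$, and so $h'=h$.
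\end{proof}

\subsection{Flatness}
Fix any metric. For $L\in\mL^2$ or $L=0$ put
\[
S_L=\sum_{H_i\supset L}A_i,\qquad
\Omega_L=\sum_{H_i\supset L}A_i\frac{d\ell_i}{\ell_i}.
\]
In particular $S_0=S$. Since $S_L$ is self-adjoint, it commutes with $A_i$ if and only if $u_i$ is an eigenvector of $S_L$.

\begin{lemma}\label{lem:flat}
The connection $\nabla$ is flat if and only if $[S_L,A_i]=0$ for all $L\in\mL^2$ and all $H_i\supset L$. If $\nabla$ is flat, the metric is balanced.
\end{lemma}

\begin{proof}
Each form $d\ell_i/\ell_i$ takes the value $1$ on the Euler field $E=\sum_k x_k\,\partial/\partial x_k$. So
\begin{equation}\label{eq:euler}
\iota_E(\Omega_L\wedge\Omega_L)=[S_L,\Omega_L]=\sum_{H_i\supset L}[S_L,A_i]\,\frac{d\ell_i}{\ell_i}.
\end{equation}

Suppose that $\Omega\wedge\Omega=0$, and let $L\in\mL^2$ or $L=0$. Choose $p\in L$ lying only on those $H_i$ that contain $L$. The substitution $x\mapsto p+\varepsilon x$ fixes $d\ell_i/\ell_i$ if $H_i\supset L$. Otherwise it gives $\varepsilon\,d\ell_i/(\ell_i(p)+\varepsilon\ell_i)$, which tends to $0$ with $\varepsilon$. Hence $\Omega_L\wedge\Omega_L=0$. The forms $d\ell_i/\ell_i$ have distinct poles, so they are linearly independent over $\C$. Thus \eqref{eq:euler} gives $[S_L,A_i]=0$ for all $H_i\supset L$.

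For $L=0$ this says that every $u_i$ is an eigenvector of $S$. Distinct eigenspaces of $S$ are orthogonal, so by \eqref{eq:nosplit} all the $u_i$ lie in one of them. As they span $V$, the operator $S$ is a scalar.

Conversely, suppose that the commutators vanish, and let $L=H_i\cap H_j\in\mL^2$. The equation of any hyperplane containing $L$ is a combination of $\ell_i$ and $\ell_j$. So $\Omega_L\wedge\Omega_L=F\,d\ell_i\wedge d\ell_j$ for a matrix-valued function $F$. By \eqref{eq:euler}, $F\,(\ell_i\,d\ell_j-\ell_j\,d\ell_i)=0$, so $F=0$. Each pair of distinct hyperplanes contains exactly one $L\in\mL^2$, so $\Omega\wedge\Omega=\sum_{L\in\mL^2}\Omega_L\wedge\Omega_L=0$.
\end{proof}

\subsection{Proof of Theorem A}\label{sec:end}
Still with an arbitrary metric, we attach to each $L\in\mL^2$ a number $\delta_L\ge0$.
\begin{itemize}
\item If $L$ lies only in $H_i$ and $H_j$, put
\[
\delta_L=\tr(A_iA_j)=a_ia_j|\langle u_i,u_j\rangle|^2 .
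\]
Here $S_Lu_i=a_iu_i+a_j\langle u_i,u_j\rangle u_j$, and symmetrically for $u_j$. So $u_i$ and $u_j$ are eigenvectors of $S_L$ if and only if $\delta_L=0$.
\item If $L\in\mG^2$, let $\lambda,\mu\in\R$ be the eigenvalues of $S_L$ on the plane $L^\perp$. Since $S_L$ vanishes on $L$, we have $\lambda+\mu=\tr S_L=2a_L$. Put
\[
\delta_L=\tfrac12\tr S_L^2-a_L^2=\tfrac14(\lambda-\mu)^2 .
\]
The normals $u_i$ with $H_i\supset L$ give at least three distinct lines in $L^\perp$. So they are all eigenvectors of $S_L$ if and only if $\lambda=\mu$, that is, $\delta_L=0$.
\end{itemize}
By Lemma~\ref{lem:flat},
\begin{equation}\label{eq:delta}
\nabla\text{ is flat}\iff\delta_L=0\ \text{ for all }L\in\mL^2 .
\end{equation}

Now group the terms of $\tr S^2=\sum_{i,j}\tr(A_iA_j)$ with $i\ne j$ according to $H_i\cap H_j$. The diagonal term $\tr A_i^2=a_i^2$ occurs once in $\tr S^2$ and $B_i+1$ times in $\sum_{L\in\mG^2}\tr S_L^2$. Therefore
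\[
\tr S^2=\sum_{L\in\mG^2}\tr S_L^2+2\sum_{L\in\mL^2\setminus\mG^2}\delta_L-\sum_{i=1}^n B_ia_i^2
=2\sum_{L\in\mL^2}\delta_L+2Q(a)+r .
\]
For a balanced metric $\tr S^2=r$, and so
\begin{equation}\label{eq:Q}
Q(a)=-\sum_{L\in\mL^2}\delta_L .
\end{equation}

A balanced metric exists by Proposition~\ref{prop:bal}, so $Q(a)\le0$. If $Q(a)=0$, then the connection of this metric is flat by \eqref{eq:Q} and \eqref{eq:delta}.

Conversely, suppose that $\nabla$ is flat for some metric. That metric is balanced by Lemma~\ref{lem:flat}. Hence it is unique up to scale by Proposition~\ref{prop:bal}, and $Q(a)=0$ by \eqref{eq:delta} and \eqref{eq:Q}. \qed

\end{document}
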